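\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[scale=0.78]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{A short proof of self-organized criticality\\ for the Cerf--Forien percolation models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerf and Forien introduced three models in which the parameter of Bernoulli percolation in a box depends on the configuration, and they proved that this parameter concentrates at~$p_c$. We give one short proof for the three models. It rests on a sweep of a cube, one vertex at a time, which produces a cluster of any prescribed size. We also obtain the exact large deviation speed of each tail, which removes a logarithmic factor from the original theorem.
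\end{abstract}

\noindent\textbf{Keywords:} percolation, self-organized criticality, large deviations

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 60K35, 82B43, 60F10

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Cerf and Forien~\cite[theorem~1]{CF}. We begin by recalling their models and by stating the theorem in the slightly stronger form that we prove.

\subsection{The models and the convergence result}

Fix $d\ge2$ and let $\Lambda(n)=[-n/2,n/2)^d\cap\Z^d$. We write $\Pb_p$ for Bernoulli bond percolation with parameter~$p$, and $p_c$ for the critical point of~$\Z^d$. Given a configuration~$\omega$ on the edges of~$\Lambda(n)$, let $F_n(\omega)$ be one of the following:
\begin{itemize}
\item[$(i)$] the number of vertices in a largest cluster, with $0<a<d$;
\item[$(ii)$] the number of vertices connected to the inner boundary $\partial\Lambda(n)$, with $d-1<a<d$;
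\item[$(iii)$] the number of vertices whose cluster has at least $n^b$ vertices, with $0<b<a<d$.
\end{itemize}
The exponent $a$ enters through the function $\varphi_n(t)=\exp(-t/n^a)$. The model is the probability measure
$$\mu_n(\omega)\ =\ \frac{1}{Z_n}\,\Pb_{p_n(\omega)}(\omega)\,,\qquad\text{where}\qquad p_n(\omega)\ =\ \varphi_n\big(F_n(\omega)\big)$$
and the partition function $Z_n$ is the normalizing constant. We set
$$w\ =\ \begin{cases}d-a/d&\text{in case }(i),\\ d-1&\text{in case }(ii),\\ d-b/d&\text{in case }(iii),\end{cases}
\qquad\text{and}\qquad v\ =\ a\wedge w\,.$$
The notation $u_n=e^{-\Theta(n^s)}$ means that $-\infty<\liminf n^{-s}\ln u_n\le\limsup n^{-s}\ln u_n<0$.

\begin{theorem}\label{thm}
In each of the three cases, we have
\begin{align}
\mu_n(p_n<r)\ &=\ e^{-\Theta(n^a)}\qquad\text{for every } r\in(0,p_c)\,,\label{left}\\
\mu_n(p_n>r)\ &=\ e^{-\Theta(n^w)}\qquad\text{for every } r\in(p_c,1)\,.\label{right}
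\end{align}
In particular, the law of $p_n$ under $\mu_n$ tends to $\delta_{p_c}$ and, for $0<\varepsilon<p_c\wedge(1-p_c)$,
\begin{equation}\label{both}
\mu_n\big(|p_n-p_c|>\varepsilon\big)\ =\ e^{-\Theta(n^v)}\,.
\end{equation}
\end{theorem}

The estimate in theorem~1 of~\cite{CF} is~\eqref{both}, with the weaker lower bound $e^{-Cn^v\ln n}$ in cases~$(ii)$ and~$(iii)$. The upper bound in~\eqref{both} extends to every $\varepsilon>0$ by monotonicity. The lower bound needs a restriction on~$\varepsilon$, since the event is empty for $\varepsilon\ge1$, and ours is the one made in~\cite[section~1.6.1]{CF}.

\subsection{Earlier work}

\paragraph{Models with a feedback.}
Following Bak, Tang and Wiesenfeld~\cite{BTW}, one speaks of self-organized criticality when a system reaches a critical state although none of its parameters has been tuned. Cerf and Gorny~\cite{CG} obtained this behaviour in a Curie--Weiss model by letting the temperature depend on the spins, and the measures $\mu_n$ carry this idea over to percolation.

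The main difficulty is to bound $Z_n$ from below. In~\cite{CF}, a decreasing coupling of configurations is stopped at a near-critical time, and the clusters present at that time are cut to the right size. The cutting is done by iterating a graph separation theorem (see~\cite{BST}), and each model needs its own construction. For a planar Ising analogue, Forien~\cite{Forien} replaces the stopping time by a deterministic near-critical parameter, using finite-size scaling estimates together with the cutting lemma of~\cite{CF}. We know of no other proof of the theorem of Cerf and Forien.

\paragraph{Clusters of a prescribed size.}
Aizenman, Delyon and Souillard~\cite{ADS} proved that, for $p_c<p<1$, the cluster of the origin has exactly $m$ vertices with probability at least $\exp(-Cm^{(d-1)/d})$; see also~\cite[section~8.6]{Grimmett}. Lemma~\ref{sweep} below is a version of this bound in which the cluster is confined to a cube of volume~$O(m)$. We borrow from the classical proof the first moment estimate and the idea of opening a boundary layer and closing the edges that leave it. The exact size and the confinement come from the sweep.

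\paragraph{Our approach.}
We isolate a cube of volume of order $n^a$, and we create inside it one cluster whose size brings $F_n$ to the desired value. This can be done away from~$p_c$, in the same way for the three models, and it requires no stopping time and no separation theorem. The decomposition~\eqref{weights}--\eqref{upright} and the routine estimates of lemmas~\ref{grid}, \ref{sub} and~\ref{super} follow~\cite{CF}, with the three cases merged. We prove only the bounds on $Z_n$ that theorem~\ref{thm} requires. We do not recover the finer ones of~\cite{CF}, nor their second theorem, which is conditional on critical exponents.

\subsection{Outline of the article}

For $t\in\{0,\dots,n^d\}$, define the weight $W_n(t)=\Pb_{\varphi_n(t)}(F_n=t)$. Then
\begin{equation}\label{weights}
\mu_n(F_n=t)\ =\ \frac{W_n(t)}{Z_n}\qquad\text{and}\qquad
\max_t W_n(t)\ \le\ Z_n\ =\ \sum_{t=0}^{n^d}W_n(t)\ \le\ n^d+1\,.
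\end{equation}
Let $r\in(0,1)$. Since $F_n$ is increasing and $\varphi_n$ is decreasing, summing over the relevant values of $t$ gives
\begin{align}
\mu_n(p_n<r)\ &\le\ \frac{n^d+1}{Z_n}\ \Pb_r\big(F_n\ge n^a\ln(1/r)\big)\,,\label{upleft}\\
\mu_n(p_n>r)\ &\le\ \frac{n^d+1}{Z_n}\ \Pb_r\big(F_n\le n^a\ln(1/r)\big)\,.\label{upright}
\end{align}
The two probabilities on the right are handled by classical results. Everything else follows from one lower bound on a single weight $W_n(t)$, given in lemma~\ref{plant}. Taking $\varphi_n(t)$ between $p_c$ and~$r$ yields a bound on $Z_n$ which suffices for~\eqref{upleft} and~\eqref{upright}. Taking $\varphi_n(t)$ beyond~$r$ yields the lower bounds of the theorem.

Section~\ref{secdef} fixes the notations and states the two results that we quote. Section~\ref{secgeo} contains the sweep, and section~\ref{secproof} the proof of the theorem.

\section{Definitions and classical results}\label{secdef}

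\subsection{Cubes and clusters}

A cube of side $L$ is a translate of $\{0,\dots,L-1\}^d$. For $V\subset\Z^d$, the boundary $\partial V$ consists of the vertices of $V$ with a neighbour outside~$V$. The edges of $V$ are those with both endpoints in~$V$, and the clusters of $V$ are the connected components of $V$ equipped with its open edges. The size of a cluster is its number of vertices. We write $C_V(x)$ for the cluster of $V$ containing~$x$, and $\theta(p)=\Pb_p(|C_{\Z^d}(0)|=\infty)$. Constants, including those implicit in $O$, $o$ and $\Theta$, may depend on all the fixed parameters, but not on~$n$.

\subsection{Two estimates away from the critical point}

We use the following standard facts.
\begin{itemize}
\item[(A)] If $p<p_c$, there exists $\lambda>0$ such that $\E_p\exp\big(\lambda|C_{\Z^d}(0)|\big)<\infty$.
\item[(B)] If $p_c<p<1$, there exist $\rho,c>0$ such that, for $L$ large enough, with $\Pb_p$-probability at least $1-\exp(-cL^{d-1})$, a given cube $Q$ of side $L$ has a cluster of size at least $\rho L^d$ which meets~$\partial Q$.
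\end{itemize}
Fact~(A) is contained in~\cite[theorem~6.75]{Grimmett}. For $d\ge3$, fact~(B) is contained in~\cite[theorem~1.2]{Pisztora}, the slab threshold being equal to $p_c$ by~\cite{GM}. These results are also inputs of~\cite{CF}. For $d=2$, fact~(B) is contained in~\cite[theorem~1]{CM}.

\begin{remark}
For $d=2$, fact~(B) also follows quickly from the sprinkling argument of~\cite{ACCFR}. Take $p_c=1/2<p'<p$. By duality and~(A), the square has no open left-right crossing with $\Pb_{p'}$-probability at most $e^{-c'L}$, for large~$L$. If there are fewer than $k$ edge-disjoint open left-right crossings, then by Menger's theorem they can all be destroyed by closing fewer than $k$ edges. Since $\Pb_{p'}$ is obtained from $\Pb_p$ by closing each open edge with probability $1-p'/p$, this event has $\Pb_p$-probability at most $(1-p'/p)^{-k}e^{-c'L}$. This is exponentially small for $k=\lceil\delta L\rceil$ with $\delta$ small. One top-bottom crossing then joins $k$ edge-disjoint left-right crossings into a cluster of size at least $k(L-1)/2$.
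\end{remark}

\subsection{Comparison of two parameters}

The next inequality is classical~\cite[theorem~2.38]{Grimmett}, and we recall its proof.

\begin{lemma}\label{power}
Let $0<p<r<1$ and $\gamma=\ln(1-r)/\ln(1-p)>1$. Every decreasing event $D$ depending on finitely many edges satisfies $\Pb_r(D)\le\Pb_p(D)^\gamma$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, the case of no edge being trivial. Put $\alpha=1-p$, so that $1-r=\alpha^\gamma$. Let $x\ge y$ be the $\Pb_p$-probabilities of $D$ given that the first edge is closed, respectively open. By the induction hypothesis,
$$\Pb_r(D)\ \le\ \alpha^\gamma x^\gamma+(1-\alpha^\gamma)y^\gamma\ =\ y^\gamma+(\alpha x)^\gamma-(\alpha y)^\gamma\ \le\ \big(y+\alpha(x-y)\big)^\gamma\ =\ \Pb_p(D)^\gamma\,.$$
The second inequality holds because $z\mapsto z^\gamma$ is convex and $\alpha y\le y$.
\end{proof}

\section{Two geometrical lemmas}\label{secgeo}

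\subsection{Keeping the clusters small}

\begin{lemma}\label{grid}
Let $V$ be a subset of a cube of side $L$, let $s>1$ and $0<p<1$. Then
$$\Pb_p\big(\text{every cluster of $V$ has size}<s\big)\ \ge\ (1-p)^{2dL^ds^{-1/d}}\,.$$
\end{lemma}

\begin{proof}
Let $\ell$ be the largest integer strictly less than $s^{1/d}$, so that $\ell\ge s^{1/d}/2$. At most $L/\ell$ hyperplanes in each direction cut the cube into boxes with sides at most~$\ell$. It suffices that the edges crossing these hyperplanes be closed, and there are at most $dL^d/\ell$ of them.
\end{proof}

\subsection{The sweeping lemma}

We now create a cluster of a prescribed size. When a domain grows by one vertex, the number of vertices connected to its boundary may fall abruptly, but it cannot rise by more than one. It therefore takes every value on its way up.

\begin{lemma}[The sweeping lemma]\label{sweep}
Let $p_c<q<1$. There exists $K=K(d,q)$ such that, for every $L\ge2$, every integer $m$ with $1\le m\le\theta(q)L^d/2$ and every $p\in(0,q]$, the cube $Q=\{0,\dots,L-1\}^d$ satisfies
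$$\Pb_p\big(|C_Q(0)|=m\big)\ \ge\ (p/q)^{dm}\,e^{-KL^{d-1}}\,.$$
\end{lemma}

\begin{proof}
List the vertices of $Q$ in lexicographic order as $x_1=0,x_2,\dots,x_{L^d}$. For $1\le k\le L^d$, define the swept region and its shell by
$$V_k\ =\ \{x_1,\dots,x_k\}\qquad\text{and}\qquad
S_k\ =\ \big\{\,x_j\in V_k\ :\ x_j\in\partial Q\ \text{ or }\ j>k-L^{d-1}\,\big\}\,.$$

\step{Properties of the shell:}
We have $0\in S_k$, $|S_k|\le(2d+1)L^{d-1}$ and $S_{k+1}\subset S_k\cup\{x_{k+1}\}$. The indices of two neighbours in $Q$ differ by at most $L^{d-1}$, so $\partial V_k\subset S_k$.

Moreover, $S_k$ is connected. Indeed, call a row a line of $Q$ in the last coordinate direction. A row consists of $L$ consecutive vertices, and its two ends lie in~$\partial Q$. The indices $j\in\{1,\dots,k\}$ with $j>k-L^{d-1}$ form an interval which starts at~$1$ or has at least $L$ elements. Whenever this interval meets a row, it therefore does so along a segment containing an end of the row. Thus every vertex of $S_k$ is joined within $S_k$ to some $y\in V_k\cap\partial Q$. Choose $i$ with $y_i\in\{0,L-1\}$, decrease the other coordinates of $y$ to~$0$ by unit steps, and then do the same with~$y_i$. This path reaches~$0$ and stays in $V_k\cap\partial Q$.

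\step{The sweep:}
Let $M_k$ be the set of vertices of $V_k$ joined to $S_k$ by an open path in~$V_k$, possibly of length zero. A path from $V_k$ to $S_{k+1}$ either ends in $S_k$ or leaves $V_k$ through $\partial V_k\subset S_k$. Hence
$$M_1\ =\ \{0\}\qquad\text{and}\qquad M_{k+1}\ \subset\ M_k\cup\{x_{k+1}\}\,,$$
so the sequence $(|M_k|)_k$ visits every integer between $1$ and $|M_{L^d}|$. Each vertex of $Q$ is connected to $\partial Q$ with probability at least $\theta(q)$, whence
$$\theta(q)L^d\ \le\ \E_q|M_{L^d}|\ \le\ m+L^d\,\Pb_q\big(|M_{L^d}|\ge m\big)\,.$$
The last probability is thus at least $\theta(q)/2$. By a union bound, there is a deterministic index $k$ such that
$$\Pb_q\big(|M_k|=m\big)\ \ge\ \frac{\theta(q)}{2L^d}\,.$$

\step{Sealing the cluster:}
Consider the event that the edges of $S_k$ are open and the edges between $V_k$ and $Q\setminus V_k$ are closed. It involves at most $2d|S_k|$ edges. It is independent of~$M_k$, which is determined by the edges of $V_k$ having an endpoint outside~$S_k$. On this event $C_Q(0)=M_k$, because $S_k$ is connected and contains~$0$. Therefore
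$$\Pb_q\big(|C_Q(0)|=m\big)\ \ge\ \frac{\theta(q)}{2L^d}\,\big(q(1-q)\big)^{2d(2d+1)L^{d-1}}\ \ge\ e^{-KL^{d-1}}\,.$$

\step{Lowering the parameter:}
The cluster of $0$, with its open edges, equals a given connected graph on $m$ vertices exactly when $i\le dm$ prescribed edges are open and $j$ other prescribed edges are closed. For $p\le q$ we have $p^i(1-p)^j\ge(p/q)^{dm}q^i(1-q)^j$. Summing over these graphs completes the proof.
\end{proof}

\section{Proof of theorem~\ref{thm}}\label{secproof}

The three cases are treated together, and $n$ is always assumed to be large enough.

\subsection{Decay in the subcritical phase}

\begin{lemma}\label{sub}
For $p<p_c$ and $A>0$, there exists $c>0$ such that $\Pb_p(F_n\ge An^a)\le e^{-cn^a}$ for large~$n$.
\end{lemma}

\begin{proof}
Let $k=1$ in case~$(i)$, $k=|\partial\Lambda(n)|$ in case~$(ii)$ and $k=\lceil An^{a-b}\rceil$ in case~$(iii)$, so that $k\ln n=o(n^a)$. If $F_n\ge An^a$, there exist $y_1,\dots,y_k\in\Lambda(n)$, not necessarily distinct, such that the union $U$ of their clusters in $\Lambda(n)$ has at least $An^a$ vertices. In case~$(iii)$, take $k$ of the clusters of size at least~$n^b$, or all of them if there are fewer.

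Fix $y_1,\dots,y_k$ and reveal their clusters in turn. Given the previous clusters, $y_j$ either adds nothing to~$U$ or adds its cluster in their complement, whose size is stochastically dominated by $|C_{\Z^d}(0)|$. Hence $\E_pe^{\lambda|U|}\le\kappa^k$, where $\kappa$ is the expectation in~(A). Markov's inequality and a union bound give
$$\Pb_p(F_n\ge An^a)\ \le\ (\kappa n^d)^k\,e^{-\lambda An^a}\ =\ e^{-\lambda An^a+o(n^a)}\,,$$
as required.
\end{proof}

\subsection{Decay in the supercritical phase}

\begin{lemma}\label{super}
For $p_c<p<1$ and $A>0$, we have $\Pb_p(F_n\le An^a)=e^{-\Theta(n^w)}$.
\end{lemma}

\begin{proof}
In case~$(ii)$, the upper bound is~(B) applied to $\Lambda(n)$. For the lower bound, close the $O(n^{d-1})$ edges touching $\partial\Lambda(n)$, which forces $F_n=|\partial\Lambda(n)|\le An^a$.

In cases~$(i)$ and~$(iii)$, the lower bound is lemma~\ref{grid} with $V=\Lambda(n)$ and with $s=An^a$ or $s=n^b$ respectively. For the upper bound, keep this value of~$s$ and let $L$ be the least integer with $\rho L^d>s$. The box contains $N=\lfloor n/L\rfloor^d\sim(n/L)^d$ disjoint cubes of side~$L$. If the event in~(B) occurs in at least half of them, then $F_n>An^a$ in case~$(i)$, and $F_n\ge N\rho L^d/2>An^a$ in case~$(iii)$. By independence,
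$$\Pb_p(F_n\le An^a)\ \le\ 2^N\exp\big(-cL^{d-1}N/2\big)\,.$$
This suffices, since $L\to\infty$ and $L^{d-1}N\sim n^d/L$ is of order~$n^w$.
\end{proof}

\subsection{Lower bound on one term of the partition function}

For $0<p<1$, put $t_n(p)=\lceil n^a\ln(1/p)\rceil$, so that
\begin{equation}\label{round}
p\,e^{-1/n^a}\ \le\ \varphi_n\big(t_n(p)\big)\ \le\ p\,.
\end{equation}

\begin{lemma}\label{plant}
Let $0<p\le q<1$ with $q>p_c$, and let $0<A<\ln(1/p)$. Then
$$W_n\big(t_n(p)\big)\ \ge\ (p/q)^{d\,t_n(p)}\ e^{-o(n^v)}\ \Pb_p(F_n\le An^a)\,.$$
\end{lemma}

\begin{proof}
In cases~$(i)$ and~$(ii)$, where $b$ has not been defined, we have $a-a/d<w$, and we fix $b\in(0,a)$ such that $a-b/d<w$. Thus $a-b/d<v$ in all three cases. Set
$$t\ =\ t_n(p)\,,\qquad \pi\ =\ \varphi_n(t)\qquad\text{and}\qquad L\ =\ \big\lceil(2t/\theta(q))^{1/d}\big\rceil\ =\ O(n^{a/d})\,.$$
Since $L=o(n)$, we can place a cube $Q=x+\{0,\dots,L-1\}^d$ in $\Lambda(n)\setminus\partial\Lambda(n)$ so that an edge $e$ joins its corner $x$ to~$\partial\Lambda(n)$. Let $G$ be the value taken by $F_n$ after closing all the edges which touch~$Q$. It does not depend on these edges, and $G\le F_n$. Put $m=t$ in case~$(i)$, and $m=t-G$ in cases~$(ii)$ and~$(iii)$.

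\step{Construction of the event:}
We impose three conditions.
\begin{enumerate}
\item Outside $Q$, we have $G\le An^a$. As $A<\ln(1/p)$, this implies $n^b\le m\le t$.
\item The edges with exactly one endpoint in $Q$ are closed, except that $e$ is open in case~$(ii)$.
\item Inside $Q$, we have $|C_Q(x)|=m$, and every other cluster of $Q$ has size less than~$n^b$.
\end{enumerate}
Together they force $F_n=t$. Indeed, in case~$(i)$, $C_Q(x)$ is a largest cluster of~$\Lambda(n)$. In the other two cases, $F_n$ counts $G$ vertices outside~$Q$, and inside $Q$ it counts exactly the $m$ vertices of~$C_Q(x)$.

\step{Probability of the event:}
We work under $\Pb_\pi$. As $G\le F_n$ and $\pi\le p$, the first condition has probability at least $\Pb_p(F_n\le An^a)$. The second is independent of the first and has probability at least $\pi(1-p)^{2dL^{d-1}}$.

Now fix the states of all edges other than those of~$Q$, subject to these two conditions. This fixes $m\le\theta(q)L^d/2$, and lemma~\ref{sweep} bounds the probability that $|C_Q(x)|=m$. Given $C_Q(x)$, the edges of $Q\setminus C_Q(x)$ still have law~$\Pb_\pi$, so lemma~\ref{grid} applies to this set with $s=n^b$. Altogether,
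$$W_n(t)\ \ge\ \Pb_p(F_n\le An^a)\times\pi(1-p)^{2dL^{d-1}}\times(\pi/q)^{dt}e^{-KL^{d-1}}\times(1-p)^{2dL^dn^{-b/d}}\,.$$
Both $L^{d-1}$ and $L^dn^{-b/d}$ are $O(n^{a-b/d})=o(n^v)$. Finally, by~\eqref{round}, both $\pi$ and $(\pi/p)^{dt}\ge e^{-dt/n^a}$ are bounded away from~$0$.
\end{proof}

\subsection{Proof of the convergence result}

\begin{proof}[Proof of theorem~\ref{thm}]
It is enough to prove~\eqref{left} and~\eqref{right}.

\step{The left tail:}
Let $0<r<p_c$. For $0<p<p_c<q<1$, the last factor in lemma~\ref{plant} tends to~$1$ by lemma~\ref{sub}. Since $v\le a$, we get
\begin{equation}\label{rate}
\liminf_{n\to\infty}\ \frac1{n^a}\ln W_n\big(t_n(p)\big)\ \ge\ -d\,\ln(1/p)\,\ln(q/p)\,.
\end{equation}
Letting $p$ and $q$ tend to $p_c$ in~\eqref{rate} shows that $Z_n\ge e^{-o(n^a)}$. The upper bound in~\eqref{left} then follows from~\eqref{upleft} and lemma~\ref{sub}. For the lower bound, take $p<r$. By~\eqref{weights} and~\eqref{round}, we have $\mu_n(p_n<r)\ge W_n(t_n(p))/(n^d+1)$, and we apply~\eqref{rate} again.

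\step{The right tail:}
Let $p_c<r<1$, and put $A=\ln(1/r)$ and $D_n=\{F_n\le An^a\}$. Lemma~\ref{plant} with $p=q\in(p_c,r)$ gives $Z_n\ge e^{-o(n^v)}\Pb_p(D_n)$. The event $D_n$ is decreasing and $v\le w$, so~\eqref{upright}, lemma~\ref{power} and lemma~\ref{super} yield
$$\mu_n(p_n>r)\ \le\ e^{o(n^v)}\,\frac{\Pb_r(D_n)}{\Pb_p(D_n)}\ \le\ e^{o(n^v)}\,\Pb_p(D_n)^{\gamma-1}\ =\ e^{-\Theta(n^w)}\,.$$
For the lower bound, take instead $p=q\in(r,1)$ and $0<A'<\ln(1/p)$. By~\eqref{round}, we have $\varphi_n(t_n(p))>r$ for large~$n$. Hence~\eqref{weights}, lemma~\ref{plant} and lemma~\ref{super} give
$$\mu_n(p_n>r)\ \ge\ \frac{W_n(t_n(p))}{n^d+1}\ \ge\ e^{-o(n^v)}\,\Pb_p(F_n\le A'n^a)\ =\ e^{-\Theta(n^w)}\,,$$
which proves~\eqref{right}.
\end{proof}

\end{document}
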